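\documentclass{amsart}
\usepackage{esint,amssymb,bm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\1{\mathbf{1}}
\newcommand\BB{\mathcal{B}}
\newcommand\pO{\partial\Omega}
\newcommand\arr[1]{\dot{\bm{#1}}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\Lav[1]{L_{av}^{p,\theta,#1}(\Omega)}
\newcommand\Wav[1]{\dot W_{m,av}^{p,\theta,#1}(\Omega)}
\newcommand\Bes[1]{\dot B^{p,p}_{#1}(\pO)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

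\title[A short proof of trace and extension theorems]{A short proof of the trace and extension theorems for weighted averaged Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barton identified the Dirichlet traces of weighted averaged Sobolev spaces of any order on a Lipschitz domain with arrays in the Besov space $\dot B^{p,p}_\theta$, for $0<\theta<1$ and $(d-1)/(d-1+\theta)<p\leq\infty$. We give a short, elementary proof of this theorem. One series of smooth bumps serves both as the extension of the boundary data and as its atomic decomposition. Combined with the Hahn--Banach theorem, the method also yields the Neumann trace and extension theorems, including the cases $p\leq1$ that Barton conjectured. We show that in exterior domains the Neumann trace theorem needs a flux condition when $p$ is large.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
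\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a domain, and let $m\geq1$. A trace theorem converts a bound on $\nabla^m u$ in~$\Omega$ into smoothness of the boundary values $\Tr\nabla^{m-1}u$. An extension theorem shows that all boundary values of that smoothness arise in this way. With both in hand, one can trade the data in a Dirichlet problem
\[
Lu=0\text{ in }\Omega,\qquad \Tr\nabla^{m-1}u=\arr f\text{ on }\pO
\]
of order $2m$ for a right-hand side in the equation.

If the coefficients of $L$ are rough, then $\nabla^m u$ is best measured through its averages over Whitney balls. Write $n=d-1$ and $\delta(x)=\dist(x,\pO)$, and set
\begin{equation}\label{eqn:norm}
\norm{H}_{\Lav q}=\bigl\lVert\delta^{1-\theta-1/p}A_qH\bigr\rVert_{L^p(\Omega)},
\qquad
A_qH(x)=\biggl(\fint_{B(x,\delta(x)/2)}\abs H^q\biggr)^{1/q},
\end{equation}
where $A_\infty H$ is an essential supremum. The space $\Wav q$ consists of the functions $u$ for which $\norm{u}_{\Wav q}=\norm{\nabla^m u}_{\Lav q}$ is finite. Our main purpose is to give a simple proof of the following theorem of Barton \cite[Theorem~1.5]{Bar}. Precise definitions are in Section~\ref{sec:dfn}.

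\begin{thm}\label{thm:dirichlet}
Let $\Omega$ be a Lipschitz domain with connected boundary, and let $0<\theta<1$, $n/(n+\theta)<p\leq\infty$ and $1\leq q\leq\infty$.

Every $u\in\Wav q$ satisfies
\[\norm{\Tr\nabla^{m-1}u}_{\Bes\theta}\leq C\norm{u}_{\Wav q}.\]

Conversely, if $F$ is a function with $\Tr\nabla^{m-1}F\in\Bes\theta$, then there is a $u\in\Wav q$ with
\[\Tr\nabla^{m-1}u=\Tr\nabla^{m-1}F,\qquad \norm{u}_{\Wav q}\leq C\norm{\Tr\nabla^{m-1}F}_{\Bes\theta}.\]
The constant $C$ depends only on $d$, $m$, $p$, $\theta$ and the Lipschitz character of~$\Omega$.
\end{thm}

There is a parallel theory for the Neumann problem. Let $\arr G=(G_\alpha)_{\abs\alpha=m}$ be an array of functions. We write $\Div_m\arr G=0$ if $\int_\Omega\nabla^m\varphi\cdot\arr G=0$ for all $\varphi\in C_0^\infty(\Omega)$. An array $\arr g=(g_\gamma)_{\abs\gamma=m-1}$ \emph{represents the Neumann boundary values} of $\arr G$ if
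\begin{equation}\label{eqn:neumann}
\langle\arr g,\Tr\nabla^{m-1}\varphi\rangle=\int_\Omega\nabla^m\varphi\cdot\arr G
\qquad\text{for all }\varphi\in C_0^\infty(\R^d).
\end{equation}
Elements of $\Bes{\theta-1}$ annihilate constants. A representative in that space can therefore exist only if
\begin{equation}\label{eqn:flux}
\int_\Omega\nabla^m\varphi\cdot\arr G=0
\quad\text{whenever $\varphi\in C_0^\infty(\R^d)$ and $\nabla^m\varphi=0$ near $\pO$.}
\end{equation}

\begin{thm}\label{thm:neumann}
Let $\Omega$, $\theta$, $p$ and $q$ be as in Theorem~\ref{thm:dirichlet}.

For every array $\arr g\in\Bes{\theta-1}$ there is a $\arr G$ satisfying $\Div_m\arr G=0$, formula~\eqref{eqn:neumann}, and $\norm{\arr G}_{\Lav q}\leq C\norm{\arr g}_{\Bes{\theta-1}}$.

Conversely, let $\arr G\in\Lav q$ with $\Div_m\arr G=0$. If $\Omega$ is an exterior domain and $p>n/(n-1+\theta)$, assume also the necessary condition~\eqref{eqn:flux}. Then \eqref{eqn:neumann} holds for some $\arr g$ with $\norm{\arr g}_{\Bes{\theta-1}}\leq C\norm{\arr G}_{\Lav q}$.
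\end{thm}

This is \cite[Theorem~1.10]{Bar}, with two changes to the second part. First, for $p\leq1$ Barton treated only the half-space and, when $m=1$, domains above a Lipschitz graph. The remaining cases were conjectured in \cite[Section~7]{Bar}. Since $n/(n-1+\theta)>1$, Theorem~\ref{thm:neumann} proves that conjecture. Second, condition~\eqref{eqn:flux} does not appear in~\cite{Bar}. Remark~\ref{rmk:example} shows that the conclusion fails without it, throughout the range in which we impose it.

We turn to earlier work. Traces of Sobolev functions on Lipschitz boundaries were identified by Gagliardo \cite{Gag57}. For power weights in a half-space, see \cite{Usp61,MirR15}. Higher order data on general sets and on Lipschitz surfaces are treated in \cite{JonW84,MitM13}. Maz'ya, Mitrea and Shaposhnikova \cite{MazMS10} proved the inhomogeneous, unaveraged version of Theorem~\ref{thm:dirichlet} for $1<p<\infty$. Barton and Mayboroda \cite{BarM16} introduced the norms~\eqref{eqn:norm} and proved the trace estimates for $m=1$ in a half-space, using wavelets when $p\leq1$. More recently, \cite{KosSW17} and \cite{BjoBS22} gave direct proofs of first order results for $p\geq1$, in half-spaces and in hyperbolic fillings respectively.

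The only proof of the whole of Theorem~\ref{thm:dirichlet} that we know is the one in~\cite{Bar}. Its trace half starts from the half-space theorems of \cite{BarM16}. It adds a localization argument, a weighted Poincar\'e inequality, a density theorem, and a separate smoothing operator for $p=\infty$. Its extension half adapts the Taylor remainder estimates of \cite{MazMS10}, with a correction far from the boundary. For $p\leq1$, the Neumann results of \cite{Bar} rely on Daubechies wavelets and on the solution of the harmonic Neumann problem in \cite{MayM04}.

The proof below uses none of these tools. We fit a polynomial to $F$ on each surface ball, glue the polynomials of each scale, and subtract consecutive scales. This produces smooth bumps $b_B$, whose size is controlled by the mean oscillation of $\Tr\nabla^{m-1}F$ near the ball~$B$. In~$\Omega$, the series $\sum b_B$ is the extension. On~$\pO$, it is an atomic decomposition, and so gives the trace theorem. Paired with $\arr G$, it splits the Neumann boundary values into atoms. The estimates rest on the classical $L^1$ trace and Poincar\'e inequalities and on summing geometric series.

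The ingredients have precedents. Gluing local polynomials is Whitney's method \cite{Whi34}, and fitting them through averages of derivatives is as in Jones~\cite{Jon81}. For $m=1$, the telescoping series is that of Bonk, Saksman and Soto \cite{BonSS18} and of Soto~\cite{Sot16}; Saksman and Soto \cite{SakS17} applied it to trace problems on metric spaces. Lemma~\ref{lem:sum} is an elementary case of the almost diagonal estimate of Frazier and Jawerth \cite{FraJ90}, and \cite{Sot16} contains a close variant. Duality is the usual route to Neumann data for $p>1$, also in~\cite{Bar}. Obtaining a bounded vector field from an $L^1$ inequality by the Hahn--Banach theorem is a known device; see \cite{BouB03}. What we add is a higher order form of the series that needs only the oscillation of the top order data, and the observation that it gives the Dirichlet and Neumann results together, for all~$p$.

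Section~\ref{sec:dfn} contains the definitions, and Section~\ref{sec:spaces} compares the function spaces with a sequence space. Theorem~\ref{thm:dirichlet} is proved in Sections~\ref{sec:DE} and~\ref{sec:DT}, and Theorem~\ref{thm:neumann} in Sections~\ref{sec:NE} and~\ref{sec:NT}.

\section{Definitions}\label{sec:dfn}

Our definitions follow \cite{Bar}. Pairings and dot products are bilinear. The Besov norm of an array is the sum of the norms of its entries. Surface measure is denoted by~$\sigma$ and the tangential gradient by~$\nabla_\tau$. A \emph{boundary ball} is an open ball $B\subset\R^d$ centered on~$\pO$. We write $r_B$ for its radius, $LB$ for its concentric dilate by a factor~$L$, and $\Delta(B)=B\cap\pO$.

\begin{dfn}
A \emph{graph domain} has the form $\{(x',t):t>\psi(x')\}$ in some orthogonal coordinates, with $\psi:\R^n\to\R$ Lipschitz. A \emph{Lipschitz domain} is either a graph domain or a domain $\Omega$ whose boundary is covered by finitely many boundary balls $B_1,\dots,B_N$ such that $\Omega$ coincides in each $2B_j$ with a graph domain. The \emph{Lipschitz character} consists of $N$ and of bounds for the Lipschitz constants and for the ratios of the radii. An \emph{exterior domain} is an unbounded Lipschitz domain with compact boundary.
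\end{dfn}

(The charts in \cite{Bar} are cylinders containing the balls $2B_j$.) From now on $\Omega$, $\theta$ and $p$ are as in Theorem~\ref{thm:dirichlet}. If $\pO$ is compact, then by connectedness the radii of the $B_j$ are comparable to $\diam\pO$. The constants in $\lesssim$ and $\approx$ depend only on $d$, $m$, $p$, $\theta$, the Lipschitz character, and any dilation factor $L$ that is present.

\subsection{Function spaces in domains and their traces}

The spaces $\Lav q$ and $\Wav q$ were defined by~\eqref{eqn:norm}. Since $A_1H\leq A_qH\leq A_\infty H$, it suffices to prove trace theorems for $q=1$ and extension theorems for $q=\infty$.

Let $W^{m,1}_{loc}(\overline\Omega)$ be the space of functions $F$ whose weak gradient $\nabla^mF$ is integrable on bounded subsets of~$\Omega$. As $\Omega$ is Lipschitz, the lower order derivatives of $F$ are then integrable on such sets as well. The classical trace $\Tr$ is continuous from $W^{1,1}_{loc}(\overline\Omega)$ to $L^1_{loc}(\pO)$ \cite{Gag57}. We shall see that $\Wav1\subset W^{m,1}_{loc}(\overline\Omega)$.

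The function $F$ of Theorem~\ref{thm:dirichlet} must have traces. We allow $F$ to lie in $W^{m,1}_{loc}(\overline\Omega)$ or in $C^{m-1}(\overline\Omega)$, which covers all cases considered in~\cite{Bar}, and we call such functions \emph{admissible}. By the chain rule and approximation with smooth functions, if $F$ is admissible and $\abs\beta\leq m-2$, then $\Tr\partial^\beta F\in W^{1,1}_{loc}(\pO)$ and
\begin{equation}\label{eqn:tangential}
\abs{\nabla_\tau\Tr\partial^\beta F}\leq\abs{\Tr\nabla\partial^\beta F}.
\end{equation}

\subsection{Function spaces on the boundary}

\begin{dfn}
For $p>1$, the space $\Bes\theta$ consists of the locally integrable functions, modulo constants, for which
\begin{equation}\label{eqn:slobodeckij}
\norm f_{\Bes\theta}=\biggl\lVert\frac{f(x)-f(y)}{\abs{x-y}^{\theta+n/p}}\biggr\rVert_{L^p(\pO\times\pO)}
\end{equation}
is finite. The space $\Bes{\theta-1}$ is the dual of $\dot B^{p',p'}_{1-\theta}(\pO)$, where $1/p+1/p'=1$.

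For $p\leq1$, let $a$ be a function supported in a surface ball of radius~$\rho$. It is a \emph{$\dot B^{p,p}_\theta$-atom} if $\abs a\leq\rho^{\theta-n/p}$ and $\abs{\nabla_\tau a}\leq\rho^{\theta-1-n/p}$. It is a \emph{$\dot B^{p,p}_{\theta-1}$-atom} if $\abs a\leq\rho^{\theta-1-n/p}$ and $\int a\,d\sigma=0$. The spaces $\Bes\theta$ (taken modulo constants) and $\Bes{\theta-1}$ consist of the sums $\sum_j\lambda_ja_j$ of the corresponding atoms with $(\lambda_j)\in\ell^p$. The quasinorm is the infimum of $\norm{(\lambda_j)}_{\ell^p}$ over all representations.
\end{dfn}

The atomic definition comes from \cite{FraJ85}. The sums converge absolutely. Indeed, $\dot B^{p,p}_\theta$-atoms are uniformly bounded in $L^{\tilde p}(\pO)$, where $\tilde p=np/(n-p\theta)>1$. A $\dot B^{p,p}_{\theta-1}$-atom satisfies $\abs{\int a\varphi\,d\sigma}\leq C_\varphi\,\rho^{\theta-1-n/p}\min(\rho^{n+1},1)\leq C_\varphi$ for each $\varphi\in C^\infty_0(\R^d)$. When $p=1$, our proofs work with either the atomic norm or the norm~\eqref{eqn:slobodeckij} on $\Bes\theta$.

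\section{Properties of function spaces}\label{sec:spaces}

The geometry of $\Omega$ enters through three standard facts.

\begin{lem}
There is a constant $K\geq1$, depending only on $d$ and the Lipschitz character, such that for every boundary ball $B$ of radius~$r$, every $h\in W^{1,1}_{loc}(\pO)$ and every $v\in W^{1,1}_{loc}(\overline\Omega)$,
\begin{align}
\sigma(\Delta(B))&\approx\min(r,\diam\pO)^n,\label{eqn:ahlfors}\\
\inf_{c\in\C}\int_{\Delta(B)}\abs{h-c}\,d\sigma&\lesssim r\int_{\Delta(KB)}\abs{\nabla_\tau h}\,d\sigma,\label{eqn:poincare}\\
\inf_{c\in\C}\int_{\Delta(B)}\abs{\Tr v-c}\,d\sigma&\lesssim\int_{\Omega\cap KB}\abs{\nabla v}.\label{eqn:gagliardo}
\end{align}
\end{lem}

\begin{proof}
In a graph domain, flatten the boundary by the bilipschitz map $(x',t)\mapsto(x',t-\psi(x'))$. Then \eqref{eqn:ahlfors} is clear, and \eqref{eqn:poincare} is the Poincar\'e inequality in a ball $D\subset\R^n$ of radius~$r$. For \eqref{eqn:gagliardo}, combine the Poincar\'e inequality in $Z=D\times(0,r)$ with the bound $\int_D\abs{\Tr v-c}\leq r^{-1}\int_Z\abs{v-c}+\int_Z\abs{\partial_tv}$.

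If $\pO$ is compact, this argument applies within a chart when $r\leq2\rho$, for some $\rho\approx\diam\pO$. Cover $\pO$ by boundedly many boundary balls $D_i$ of radius~$\rho$; this gives \eqref{eqn:ahlfors} for all~$r$. As $\pO$ is connected, any two of these balls are joined by a chain in which consecutive balls share a boundary point. The doubles of consecutive balls then share boundary measure $\approx\rho^n$. Comparing the optimal constants $c$ along the chains, we bound $\inf_c\int_{\pO}\abs{h-c}$ and $\inf_c\int_{\pO}\abs{\Tr v-c}$ by the sums of the corresponding right-hand sides for the balls~$2D_i$. After enlarging~$K$, this gives the inequalities for $r>2\rho$.
\end{proof}

For each dyadic radius $r=2^k$, $k\in\mathbb Z$, fix a maximal $r$-separated subset of~$\pO$, and let $\BB_r$ be the family of balls of radius $r$ centered at its points. Each $\BB_r$ covers~$\pO$. The balls $\frac12B$, $B\in\BB_r$, are disjoint. So by \eqref{eqn:ahlfors}, a ball of radius $R$ meets $\lesssim(1+R/r)^n$ of the balls $LB$, $B\in\BB_r$.

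Let $\BB=\bigcup_r\BB_r$. For a sequence $\lambda=(\lambda_B)_{B\in\BB}$, put
\[
\norm\lambda_{p,\theta}=\bigl\lVert(r_B^{n/p-\theta}\lambda_B)_{B\in\BB}\bigr\rVert_{\ell^p}.
\]

\begin{lem}\label{lem:sum}
For $L\geq1$ and $\lambda\geq0$, define
\[
(S\lambda)_B=\sum_{B'\in\BB:\ LB'\cap LB\neq\emptyset}
\min\Bigl\{\Bigl(\frac{r_{B'}}{r_B}\Bigr)^n,\frac{r_B}{r_{B'}}\Bigr\}\lambda_{B'}.
\]
Then $\norm{S\lambda}_{p,\theta}\lesssim\norm\lambda_{p,\theta}$.
\end{lem}

\begin{proof}
Consider a matrix of zeros and ones with at most $N_1$ ones in each row and at most $N_2$ in each column. Its norm on $\ell^p$ is at most $N_1^{(1-1/p)_+}N_2^{1/p}$, by H\"older's inequality if $p\geq1$ and by subadditivity of $t^p$ if $p<1$.

Let $S_j$ be the part of $S$ in which $r_{B'}=2^jr_B$. After the weights are absorbed, $S_j$ is $2^{-j(n/p-\theta)}\min(2^{jn},2^{-j})$ times such a matrix, with $N_1\lesssim\max(1,2^{-jn})$ and $N_2\lesssim\max(1,2^{jn})$. Hence
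\[
\norm{S_j}\lesssim
\begin{cases}
2^{-j(1-\theta)},&j\geq0,\\
2^{-\abs j\theta},&j<0,\ p\geq1,\\
2^{-\abs j(n+\theta-n/p)},&j<0,\ p<1.
\end{cases}
\]
Each bound decays geometrically, so $\sum_j\norm{S_j}^{\min(p,1)}\lesssim1$.
\end{proof}

We always take the factor $L$ in $S$ as large as the application requires. The next lemma compares $\norm{\,\cdot\,}_{p,\theta}$ with the norms in~$\Omega$. Part~(a) is a form of \cite[Theorem~6.1]{BarM16}; it shows that functions in $\Lav1$ are integrable up to the boundary.

\begin{lem}\label{lem:interior}
Let $L\geq1$.
\begin{enumerate}
\item[(a)] If $\tau_B=r_B^{-n}\int_{\Omega\cap LB}\abs H$, then $\norm\tau_{p,\theta}\lesssim\norm H_{\Lav1}$.
\item[(b)] If $\lambda\geq0$, $\norm\lambda_{p,\theta}<\infty$ and $H=\sum_Br_B^{-1}\lambda_B\1_{LB}$, then $H\in L^1_{loc}(\R^d)$ and $\norm H_{\Lav\infty}\lesssim\norm\lambda_{p,\theta}$.
\end{enumerate}
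\end{lem}

\begin{proof}
The sets $W(B)=\{x\in\Omega\cap3B:r_B\leq\delta(x)<2r_B\}$, $B\in\BB$, cover~$\Omega$.

(a) Put $w_B=r_B^{-n}\int_{W(B)}\abs H$. Cover $W(B)$ by boundedly many balls $D$ of radius $r_B/8$ centered in~$W(B)$. If $x\in D$, then $\delta(x)\approx r_B$ and $D\subset B(x,\delta(x)/2)$, so $\int_D\abs H\lesssim r_B^dA_1H(x)$. Thus
\[
r_B^{n/p-\theta}w_B\lesssim\sum_D\bigl\lVert\delta^{1-\theta-1/p}A_1H\bigr\rVert_{L^p(D)}.
\]
The balls $D$, taken over all $B$, have bounded overlap. Hence $\norm w_{p,\theta}\lesssim\norm H_{\Lav1}$. If $W(B')$ meets $LB$, then $r_{B'}<Lr_B$ and $3B'$ meets~$LB$. Summing $(r_{B'}/r_B)^nw_{B'}$ over these $B'$ gives $\tau\lesssim Sw$, and Lemma~\ref{lem:sum} applies.

(b) Since $\abs{B\cap LB'}\lesssim\min(r_B,r_{B'})^d$, we have $\int_BH\lesssim r_B^n(S\lambda)_B<\infty$. Every bounded set lies in finitely many balls of~$\BB$, so $H$ is locally integrable. If $x\in W(B)$ and $LB'$ meets $B(x,\delta(x)/2)$, then $Lr_{B'}>r_B/2$ and $LB'$ meets~$4B$. So $A_\infty H\lesssim r_B^{-1}(S\lambda)_B$ on~$W(B)$. As $\abs{W(B)}\lesssim r_B^d$, it follows that $\norm H_{\Lav\infty}\lesssim\norm{S\lambda}_{p,\theta}\lesssim\norm\lambda_{p,\theta}$.
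\end{proof}

On the boundary we use the mean oscillation
\[
\osc_Bf=r_B^{-2n}\int_{\Delta(B)}\int_{\Delta(B)}\abs{f(x)-f(y)}\,d\sigma(x)\,d\sigma(y).
\]
By \eqref{eqn:ahlfors},
\begin{equation}\label{eqn:osc}
\osc_Bf\lesssim r_B^{-n}\inf_c\int_{\Delta(B)}\abs{f-c}\,d\sigma,
\end{equation}
and the two sides are comparable when $r_B\lesssim\diam\pO$.

\begin{lem}\label{lem:boundary}
If $L\geq1$, then $\norm{(\osc_{LB}f)_{B\in\BB}}_{p,\theta}\lesssim\norm f_{\Bes\theta}$.
\end{lem}

\begin{proof}
The case $p=\infty$ is immediate. If $1\leq p<\infty$, H\"older's inequality gives
\[
r_B^{n-p\theta}(\osc_{LB}f)^p\lesssim r_B^{-n-p\theta}\int_{\Delta(LB)}\int_{\Delta(LB)}\abs{f(x)-f(y)}^p\,d\sigma(x)\,d\sigma(y).
\]
The sum of $r_B^{-n-p\theta}$ over all $B$ with $x,y\in LB$ is $\lesssim\abs{x-y}^{-n-p\theta}$. Summing over $B$ thus gives the bound by the norm~\eqref{eqn:slobodeckij}.

If $p\leq1$, then by the $p$-triangle inequality it suffices to consider an atom~$a$ of radius~$\rho$. Choose $B'\in\BB$ with $\rho\leq r_{B'}<2\rho$ and $\supp a\subset2B'$. Then $\osc_{LB}a=0$ unless $LB$ meets~$2B'$. By \eqref{eqn:osc}, the size of~$a$, and~\eqref{eqn:poincare},
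\[
\osc_{LB}a\lesssim r_{B'}^{\theta-n/p}\min\{(r_{B'}/r_B)^n,\ r_B/r_{B'}\}.
\]
Apply Lemma~\ref{lem:sum} to the sequence whose only nonzero entry is $\lambda_{B'}=r_{B'}^{\theta-n/p}$.
\end{proof}

\section{Extensions: Dirichlet boundary data}\label{sec:DE}

This section proves the second half of Theorem~\ref{thm:dirichlet}.

\begin{thm}\label{thm:DE}
If $F$ is admissible and $\arr f=\Tr\nabla^{m-1}F\in\Bes\theta$, then there is a function $u$ with $\Tr\nabla^{m-1}u=\arr f$ and $\norm u_{\Wav\infty}\lesssim\norm{\arr f}_{\Bes\theta}$.
\end{thm}

\subsection{Decomposition into bumps}\label{sec:bumps}

Let $F$ be any admissible function, and put
\[\arr f=\Tr\nabla^{m-1}F,\qquad\Lambda=8K^{m-1},\qquad\omega_B=\osc_{\Lambda B}\arr f.\]
If $B\in\BB_r$, $L\geq1$ and $v$ is smooth, then the mean value theorem and downward induction on $j$ give, for $0\leq j\leq m$,
\begin{equation}\label{eqn:taylor}
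\sup_{LB}\abs{\nabla^jv}\lesssim\sum_{i=j}^{m-1}r^{i-j}\biggl\lvert\fint_{\Delta(B)}\nabla^iv\,d\sigma\biggr\rvert+r^{m-j}\sup_{LB}\abs{\nabla^mv}.
\end{equation}
In particular, a polynomial of degree less than $m$ is determined by the averages in~\eqref{eqn:taylor}. Counting dimensions, we find a unique such polynomial $P_B$ with
\[
\int_{\Delta(B)}\Tr\nabla^i(F-P_B)\,d\sigma=0\qquad\text{for }0\leq i\leq m-1.
\]

Let $U_r=\{x\in\R^d:\delta(x)<r/2\}$. This set is covered by the balls $\frac32B$, $B\in\BB_r$. So there are functions $\psi_B\in C_0^\infty(2B)$ with $\abs{\nabla^j\psi_B}\lesssim r^{-j}$ for $0\leq j\leq m$ and with $\sum_{B\in\BB_r}\psi_B=1$ on~$U_r$. Define
\[
E_rF=\sum_{B\in\BB_r}\psi_BP_B,
\qquad
b_B=\psi_B\sum_{B'\in\BB_{2r}}\psi_{B'}(P_B-P_{B'})\quad\text{for }B\in\BB_r.
\]
The bump $b_B$ lies in $C_0^\infty(2B)$ and depends linearly on~$F$. If $r>\diam\pO$, then $\Delta(B)=\Delta(B')=\pO$, so $P_B=P_{B'}$ and $b_B=0$. On $U_r$ we have $\sum_{B\in\BB_r}b_B=E_rF-E_{2r}F$. Therefore
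\begin{equation}\label{eqn:telescope}
u_k:=\sum_{2^{-k}\leq r_B<2^k}b_B=E_{2^{-k}}F-E_{2^k}F\qquad\text{near }\pO.
\end{equation}

\begin{lem}\label{lem:bumps}
For all $B\in\BB$ and $0\leq j\leq m$,
\begin{equation}\label{eqn:bump}
\abs{\nabla^jb_B}\lesssim r_B^{m-1-j}\omega_B.
\end{equation}
If $\norm\omega_{p,\theta}<\infty$, then there are constant arrays $\arr c_k$ such that $\Tr\nabla^{m-1}u_k+\arr c_k\to\arr f$ in $L^1_{loc}(\pO)$.
\end{lem}

\begin{proof}
Let $B\in\BB_r$, and suppose first that $r\leq\diam\pO$. For $i\leq m-1$, the array $\arr h_i=\Tr\nabla^i(F-P_B)$ has mean zero on~$\Delta(B)$. So by \eqref{eqn:ahlfors}, for any $L\geq1$,
\[
\int_{\Delta(LB)}\abs{\arr h_i}\,d\sigma\lesssim\inf_{\arr c}\int_{\Delta(LB)}\abs{\arr h_i-\arr c}\,d\sigma.
\]
If $i\leq m-2$, the right-hand side is $\lesssim r\int_{\Delta(KLB)}\abs{\arr h_{i+1}}\,d\sigma$, by \eqref{eqn:poincare} and~\eqref{eqn:tangential}. If $i=m-1$ and $L\leq\Lambda$, it is $\lesssim r^n\omega_B$, because $\arr h_{m-1}-\arr f$ is constant. Iterating, we obtain
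\begin{equation}\label{eqn:fit}
\int_{\Delta(8B)}\abs{\Tr\nabla^i(F-P_B)}\,d\sigma\lesssim r^{n+m-1-i}\omega_B,\qquad0\leq i\leq m-1.
\end{equation}

Let $B'\in\BB_r\cup\BB_{2r}$ be such that $2B'$ meets~$2B$. Then $B'\subset8B$ and $2B\subset8B'$. The arrays $\nabla^i(P_{B'}-P_B)$ and $\arr h_i$ have the same mean on~$\Delta(B')$. Thus \eqref{eqn:fit}, and \eqref{eqn:taylor} for the ball~$B'$, give
\[
\abs{\nabla^j(P_{B'}-P_B)}\lesssim r^{m-1-j}\omega_B\quad\text{on }2B,\qquad0\leq j\leq m.
\]
This also holds if $r>\diam\pO$, for then $P_{B'}=P_B$. The Leibniz rule now gives~\eqref{eqn:bump}. Since $E_rF-P_B=\sum_{B'\in\BB_r}\psi_{B'}(P_{B'}-P_B)$ on~$U_r$, it also gives
\begin{equation}\label{eqn:E}
\abs{\nabla^j(E_rF-P_B)}\lesssim r^{m-1-j}\omega_B\quad\text{on }U_r\cap2B.
\end{equation}

Now assume $\norm\omega_{p,\theta}<\infty$, and fix $B_0\in\BB$. For small~$r$, the bounds \eqref{eqn:fit} and \eqref{eqn:E} yield
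\[
\int_{\Delta(B_0)}\abs{\arr f-\nabla^{m-1}E_rF}\,d\sigma\lesssim\sum_{B\in\BB_r:\ B\cap B_0\neq\emptyset}r^n\omega_B.
\]
The sum of the right-hand sides over $r\leq r_{B_0}$ is at most $r_{B_0}^n(S\omega)_{B_0}<\infty$. So they tend to zero as $r\to0$.

For large~$r$, the ball $B_0$ lies in $U_r\cap2B$ for some $B\in\BB_r$. By \eqref{eqn:E} with $j=m$,
\[\sup_{B_0}\abs{\nabla^mE_rF}\lesssim r^{-1}\omega_B\leq r^{\theta-1-n/p}\norm\omega_{p,\theta}\to0\qquad\text{as }r\to\infty.\]
By \eqref{eqn:telescope}, we may therefore take $\arr c_k=\nabla^{m-1}E_{2^k}F(x_0)$ for any fixed $x_0\in\pO$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:DE}}

Lemma~\ref{lem:boundary} gives $\norm\omega_{p,\theta}\lesssim\norm{\arr f}_{\Bes\theta}$. By~\eqref{eqn:bump},
\[
\sum_B\abs{\nabla^mb_B}\lesssim H:=\sum_Br_B^{-1}\omega_B\1_{2B}.
\]
By Lemma~\ref{lem:interior}(b), $H$ is locally integrable, so $\nabla^mu_k$ converges in $L^1_{loc}(\R^d)$. By the Poincar\'e inequality, after polynomials of degree less than $m$ are subtracted, the functions $u_k$ converge in $W^{m,1}_{loc}(\R^d)$ to some~$u$. We have $\abs{\nabla^mu}\lesssim H$, so the same lemma gives $\norm u_{\Wav\infty}\lesssim\norm{\arr f}_{\Bes\theta}$.

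By Lemma~\ref{lem:bumps} and continuity of the trace, $\Tr\nabla^{m-1}u-\arr f$ is a constant array. We remove it by subtracting a polynomial of degree less than $m$ from~$u$.\qed

\section{Traces: Dirichlet boundary data}\label{sec:DT}

The first half of Theorem~\ref{thm:dirichlet} follows by applying the next result to $v=\partial^\gamma u$ for each $\abs\gamma=m-1$.

\begin{thm}\label{thm:DT}
Let $v\in\dot W^{p,\theta,1}_{1,av}(\Omega)$, and put $\tau_B=r_B^{-n}\int_{\Omega\cap8KB}\abs{\nabla v}$. Then
\[\norm{\Tr v}_{\Bes\theta}\lesssim\norm\tau_{p,\theta}\lesssim\norm{\nabla v}_{\Lav1}.\]
\end{thm}

\begin{proof}
The second inequality is Lemma~\ref{lem:interior}(a). In particular $v\in W^{1,1}_{loc}(\overline\Omega)$, and $f=\Tr v$ is defined. Apply Section~\ref{sec:bumps} with $m=1$ and $F=v$. By \eqref{eqn:osc} and \eqref{eqn:gagliardo} we have $\omega_B\lesssim\tau_B$, so it remains to show that $\norm f_{\Bes\theta}\lesssim\norm\omega_{p,\theta}$.

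Suppose $p\leq1$. By \eqref{eqn:bump}, the restriction of $b_B$ to $\pO$ is $Cr_B^{n/p-\theta}\omega_B$ times an atom. By Lemma~\ref{lem:bumps}, the sum of these restrictions differs from $f$ by a constant. This is the required decomposition.

Suppose $p\geq1$, and put $h_r=\sum_{B\in\BB_r}\omega_B\1_{2B}$. By Lemma~\ref{lem:bumps}, a subsequence of $u_k+c_k$ tends to $f$ almost everywhere on~$\pO$. So by \eqref{eqn:bump}, for almost all $x$ and~$y$,
\[
\abs{f(x)-f(y)}\leq\sum_B\abs{b_B(x)-b_B(y)}\lesssim\sum_r\min\Bigl(1,\frac{\abs{x-y}}r\Bigr)\bigl(h_r(x)+h_r(y)\bigr).
\]
For dyadic~$s$, let $I_s$ be the $L^p$ norm of the quotient in \eqref{eqn:slobodeckij} over the set where $s/2<\abs{x-y}\leq s$. Minkowski's inequality and \eqref{eqn:ahlfors} give
\[
I_s\lesssim\sum_r\min\bigl\{(r/s)^\theta,(s/r)^{1-\theta}\bigr\}\,\varepsilon_r,
\qquad\text{where }\varepsilon_r=r^{-\theta}\norm{h_r}_{L^p(\pO)}.
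\]
By Young's inequality for sequences, and the bounded overlap of the balls at each scale, $\norm{(I_s)}_{\ell^p}\lesssim\norm{(\varepsilon_r)}_{\ell^p}\lesssim\norm\omega_{p,\theta}$.
\end{proof}

\begin{rmk}
Theorems~4.1 and~5.1 of \cite{Bar} describe the set of traces as a Whitney--Besov space $\dot W\!A^p_{m-1,\theta}(\pO)$. This description also follows.

For $p<\infty$, that space is the closure in $\Bes\theta$ of the arrays $\Tr\nabla^{m-1}\Psi$, with $\Psi$ compactly supported and $\nabla^m\Psi$ bounded. By Lemma~\ref{lem:interior}(b), finite sums of the bumps converge in $\Wav\infty$ to the extension $u$ of Theorem~\ref{thm:DE}. So by Theorem~\ref{thm:DT}, every trace lies in the closure. Conversely, an element of the closure is the sum of a series of such arrays with geometrically decreasing norms, and the sum of their extensions extends it.

For $p=\infty$, the space consists of the traces of functions whose derivatives of order $m-1$ are $\theta$-H\"older continuous. Such functions are admissible. Our extension is one of them, because \eqref{eqn:bump} gives
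\[\abs{\nabla^{m-1}u(x)-\nabla^{m-1}u(y)}\lesssim\norm\omega_{\infty,\theta}\sum_rr^\theta\min(1,\abs{x-y}/r)\lesssim\norm\omega_{\infty,\theta}\abs{x-y}^\theta.\]
\end{rmk}

\section{Extensions: Neumann boundary data}\label{sec:NE}

The first half of Theorem~\ref{thm:neumann} reduces to the case $m=1$, which reads as follows.

\begin{thm}\label{thm:NE}
If $g\in\Bes{\theta-1}$, then there is a vector field $\vec G$ such that $\norm{\vec G}_{\Lav\infty}\lesssim\norm g_{\Bes{\theta-1}}$ and $\int_\Omega\nabla\varphi\cdot\vec G=\langle g,\Tr\varphi\rangle$ for all $\varphi\in C_0^\infty(\R^d)$.
\end{thm}

For general~$m$, let $\vec G^\gamma$ be the field associated with~$g_\gamma$, and put $G_\alpha=\sum_{\gamma+e_i=\alpha}G^\gamma_i$. Testing $\vec G^\gamma$ with $\partial^\gamma\varphi$ and summing over $\gamma$ gives~\eqref{eqn:neumann}, which in turn implies $\Div_m\arr G=0$.

To prove Theorem~\ref{thm:NE}, we find bounded fields $\vec G_B$, vanishing outside $\Omega\cap8KB$, such that
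\begin{equation}\label{eqn:fields}
\langle g,\Tr\varphi\rangle=\sum_{B\in\BB}\int_\Omega\nabla\varphi\cdot\vec G_B,
\qquad
\bigl\lVert(r_B\norm{\vec G_B}_{L^\infty})_{B\in\BB}\bigr\rVert_{p,\theta}\lesssim\norm g_{\Bes{\theta-1}}.
\end{equation}
By Lemma~\ref{lem:interior}(b), the series $\vec G=\sum_B\vec G_B$ then converges absolutely in $L^1_{loc}$, and its sum has the required properties.

\subsection{The case \texorpdfstring{$p>1$}{p>1}}

Theorem~\ref{thm:DT}, with parameters $p'$ and $1-\theta$, gives
\[
\abs{\langle g,\Tr\varphi\rangle}\lesssim\norm g_{\Bes{\theta-1}}
\bigl\lVert\bigl(r_B^{\theta-1-n/p}\norm{\nabla\varphi}_{L^1(\Omega\cap8KB)}\bigr)_{B\in\BB}\bigr\rVert_{\ell^{p'}}.
\]
The last factor is the norm in a weighted $\ell^{p'}$ sum of $L^1$ spaces. As $1\leq p'<\infty$, its dual is the $\ell^p$ sum of the $L^\infty$ spaces with the reciprocal weights $r_B^{n/p+1-\theta}$. The Hahn--Banach theorem gives~\eqref{eqn:fields}.

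\subsection{The case \texorpdfstring{$p\leq1$}{p<=1}}

Write $g=\sum_j\lambda_ja_j$ with $\norm{(\lambda_j)}_{\ell^p}\leq2\norm g_{\Bes{\theta-1}}$. As in Lemma~\ref{lem:boundary}, choose $B_j\in\BB$, of radius comparable to that of~$a_j$, with $\supp a_j\subset2B_j$. Since $a_j$ has mean zero, \eqref{eqn:gagliardo} gives
\[
\biggl\lvert\int_{\pO}a_j\varphi\,d\sigma\biggr\rvert\lesssim r_{B_j}^{\theta-1-n/p}\int_{\Omega\cap2KB_j}\abs{\nabla\varphi}.
\]
By the Hahn--Banach theorem, $\int a_j\varphi\,d\sigma=\int_\Omega\nabla\varphi\cdot\vec V_j$ for a field $\vec V_j$ that vanishes outside $\Omega\cap2KB_j$ and satisfies $\abs{\vec V_j}\lesssim r_{B_j}^{\theta-1-n/p}$. Because $p\leq1$, the fields $\vec G_B=\sum_{j:B_j=B}\lambda_j\vec V_j$ satisfy~\eqref{eqn:fields}.\qed

\section{Traces: Neumann boundary data}\label{sec:NT}

It remains to prove the second half of Theorem~\ref{thm:neumann}.

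\begin{thm}\label{thm:NT}
Let $\arr G\in\Lav1$ with $\Div_m\arr G=0$. If $\Omega$ is an exterior domain and $p>n/(n-1+\theta)$, assume~\eqref{eqn:flux}. Then \eqref{eqn:neumann} holds for some $\arr g$ with $\norm{\arr g}_{\Bes{\theta-1}}\lesssim\norm{\arr G}_{\Lav1}$.
\end{thm}

\begin{proof}
Put $\tau_B=r_B^{-n}\int_{\Omega\cap2B}\abs{\arr G}$, so that $\norm\tau_{p,\theta}\lesssim\norm{\arr G}_{\Lav1}$ by Lemma~\ref{lem:interior}(a). For $\varphi\in C_0^\infty(\R^d)$, let $\Phi(\varphi)=\int_\Omega\nabla^m\varphi\cdot\arr G$. Since $\Div_m\arr G=0$, the value $\Phi(\varphi)$ depends only on $\varphi$ near~$\pO$. Apply Section~\ref{sec:bumps} to $F=\varphi$. At each scale only finitely many $P_B$ and $b_B$ are nonzero, so \eqref{eqn:telescope} gives
\begin{equation}\label{eqn:Phi}
\sum_{2^{-k}\leq r_B<2^k}\Phi(b_B)=\Phi(E_{2^{-k}}\varphi)-\Phi(E_{2^k}\varphi).
\end{equation}

\textbf{Step 1.} We show that $\Phi(E_r\varphi)\to\Phi(\varphi)$ as $r\to0$. Near $\pO$, the function $\varphi-E_r\varphi$ equals $\sum_{B\in\BB_r}\psi_B(\varphi-P_B)$. By \eqref{eqn:taylor}, the $m$th gradient of this sum is $\lesssim\norm{\nabla^m\varphi}_{L^\infty}$. It vanishes except at points within $2r$ of $\pO$ and within $4r$ of $\supp\varphi$. The claim follows by dominated convergence.

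\textbf{Step 2.} We show that $\Phi(E_r\varphi)\to0$ as $r\to\infty$. For large~$r$, only boundedly many $B\in\BB_r$ have $P_B\neq0$. For these, \eqref{eqn:taylor} gives $\abs{\nabla^m(\psi_BP_B)}\leq C_\varphi r^{-1}/\sigma(\Delta(B))$. Hence
\[
\abs{\Phi(\psi_BP_B)}\leq C_\varphi\,\frac{r^{n-1+\theta-n/p}}{\sigma(\Delta(B))}\,\bigl(r^{n/p-\theta}\tau_B\bigr).
\]
In a graph domain, this is $O(r^{\theta-1-n/p})$. If $\pO$ is compact and $p\leq n/(n-1+\theta)$, then the fraction is bounded, and the last factor tends to zero because it is an entry of an $\ell^p$ sequence with $p<\infty$.

In the remaining cases $\pO$ is compact, so for large $r$ the function $E_r\varphi$ is a polynomial of degree less than $m$ on~$U_r$. Then $\Phi(E_r\varphi)=0$. This holds by \eqref{eqn:flux} if $\Omega$ is exterior, and because $\Omega\subset U_r$ if $\Omega$ is bounded.

\textbf{Step 3.} Fix $B\in\BB$. The number $\Phi(b_B)$ is linear in~$\varphi$. By \eqref{eqn:bump} and~\eqref{eqn:osc},
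\[
\abs{\Phi(b_B)}\lesssim r_B^{-1}\tau_B\inf_{\arr c}\int_{\Delta(\Lambda B)}\abs{\nabla^{m-1}\varphi-\arr c}\,d\sigma.
\]
Apply the Hahn--Banach theorem in the space of $L^1(\Delta(\Lambda B))$ arrays modulo constants. We obtain an array $\arr g_B$, vanishing outside $\Delta(\Lambda B)$, such that
\[
\Phi(b_B)=\int_{\pO}\arr g_B\cdot\nabla^{m-1}\varphi\,d\sigma\ \text{ for all }\varphi,
\qquad\int_{\pO}\arr g_B\,d\sigma=0,
\qquad\abs{\arr g_B}\lesssim r_B^{-1}\tau_B.
\]
If $r_B>\diam\pO$, then $b_B=0$ and we take $\arr g_B=0$. Let $\arr g=\sum_B\arr g_B$.

If $p\leq1$, each entry of $\arr g_B$ is $Cr_B^{n/p-\theta}\tau_B$ times a $\dot B^{p,p}_{\theta-1}$-atom. If $p>1$, then H\"older's inequality and Lemma~\ref{lem:boundary}, with parameters $p'$ and $1-\theta$, give
\[
\sum_B\biggl\lvert\int_{\pO}\arr g_B\cdot\arr h\,d\sigma\biggr\rvert
\lesssim\sum_Br_B^{n-1}\tau_B\osc_{\Lambda B}\arr h
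\lesssim\norm\tau_{p,\theta}\norm{\arr h}_{\dot B^{p',p'}_{1-\theta}(\pO)}.
\]
In both cases $\norm{\arr g}_{\Bes{\theta-1}}\lesssim\norm\tau_{p,\theta}$, and the series converges absolutely when paired with $\Tr\nabla^{m-1}\varphi$. Letting $k\to\infty$ in \eqref{eqn:Phi} and using Steps 1 and~2, we obtain~\eqref{eqn:neumann}.
\end{proof}

\begin{rmk}\label{rmk:example}
Let $m=1$, $\Omega=\{x:\abs x>1\}$ and $\vec G(x)=x/\abs x^d$. This field is divergence free, and $A_q\vec G(x)\approx\abs x^{-n}$ for every~$q$. So $\vec G\in\Lav q$ exactly when $p>n/(n-1+\theta)$. If $\varphi\in C_0^\infty(\R^d)$ equals $1$ near~$\pO$, then $\int_\Omega\nabla\varphi\cdot\vec G=-\sigma(\pO)\neq0$. Thus the Neumann boundary values of $\vec G$ have no representative in $\Bes{\theta-1}$. The hypothesis \eqref{eqn:flux} therefore cannot be dropped from Theorem~\ref{thm:NT} for any $p>n/(n-1+\theta)$.
\end{rmk}

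\begin{thebibliography}{MMS10}

\bibitem[Bar]{Bar} A. Barton, \emph{Trace and extension theorems relating Besov spaces to weighted averaged Sobolev spaces}, arXiv:1604.00058.

\bibitem[BM16]{BarM16} A. Barton and S. Mayboroda, \emph{Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces}, Mem. Amer. Math. Soc. \textbf{243} (2016), no.~1149.

\bibitem[BBS22]{BjoBS22} A. Bj\"orn, J. Bj\"orn and N. Shanmugalingam, \emph{Extension and trace results for doubling metric measure spaces and their hyperbolic fillings}, J. Math. Pures Appl. \textbf{159} (2022); arXiv:2008.00588.

\bibitem[BSS18]{BonSS18} M. Bonk, E. Saksman and T. Soto, \emph{Triebel--Lizorkin spaces on metric spaces via hyperbolic fillings}, Indiana Univ. Math. J. \textbf{67} (2018); arXiv:1411.5906.

\bibitem[BB03]{BouB03} J. Bourgain and H. Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

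\bibitem[FJ85]{FraJ85} M. Frazier and B. Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. \textbf{34} (1985), 777--799.

\bibitem[FJ90]{FraJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem[Gag57]{Gag57} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem[Jon81]{Jon81} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem[JW84]{JonW84} A. Jonsson and H. Wallin, \emph{Function spaces on subsets of $\R^n$}, Math. Rep. \textbf{2} (1984), no.~1.

\bibitem[KSW17]{KosSW17} P. Koskela, T. Soto and Z. Wang, \emph{Traces of weighted function spaces: dyadic norms and Whitney extensions}, Sci. China Math. \textbf{60} (2017); arXiv:1708.04902.

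\bibitem[MM04]{MayM04} S. Mayboroda and M. Mitrea, \emph{Sharp estimates for Green potentials on non-smooth domains}, Math. Res. Lett. \textbf{11} (2004), 481--492.

\bibitem[MMS10]{MazMS10} V. Maz'ya, M. Mitrea and T. Shaposhnikova, \emph{The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients}, J. Anal. Math. \textbf{110} (2010), 167--239.

\bibitem[MR15]{MirR15} P. Mironescu and E. Russ, \emph{Traces of weighted Sobolev spaces. Old and new}, Nonlinear Anal. \textbf{119} (2015), 354--381.

\bibitem[MM13]{MitM13} I. Mitrea and M. Mitrea, \emph{Multi-layer potentials and boundary problems for higher-order elliptic systems in Lipschitz domains}, Lecture Notes in Math. 2063, Springer, 2013.

\bibitem[SS17]{SakS17} E. Saksman and T. Soto, \emph{Traces of Besov, Triebel--Lizorkin and Sobolev spaces on metric spaces}, Anal. Geom. Metr. Spaces \textbf{5} (2017); arXiv:1606.08729.

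\bibitem[Sot16]{Sot16} T. Soto, \emph{Besov spaces via hyperbolic fillings}, arXiv:1606.08082.

\bibitem[Usp61]{Usp61} S. V. Uspenski\u\i, \emph{Imbedding theorems for classes with weights}, Trudy Mat. Inst. Steklov. \textbf{60} (1961), 282--303.

\bibitem[Whi34]{Whi34} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
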